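\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sv}{\vec\sigma}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{DEFORMED BOOSTS WITH A COSMOLOGICAL CONSTANT\\
AND THEIR SATURATION AT THE PLANCK SCALE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the finite boosts, rotations and translations of
the (3+1)-dimensional $\kappa$-(anti-)de Sitter Poisson--Hopf algebra, to all
orders in the deformation length $\lambda$ and in the cosmological constant
$\Lambda$. At $\Lambda=0$ they reduce to the boosts of Bruno, Amelino-Camelia
and Kowalski-Glikman. For $\Lambda<0$ we determine exactly the states on which
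every transformation exists. In a rotation-covariant basis their momentum
$\vec p$ and boost charge $\vec k$ obey, for all observers, the sharp bound
$\vec p^{\,2}+|\Lambda|\vec k^{\,2}+2\sqrt{|\Lambda|}\,|\vec p\times\vec k|<1/\lambda^2$,
which is approached precisely when the energy diverges. For $\Lambda>0$ we
determine exactly the states for which
$|\vec p\pm\sqrt\Lambda\,\vec k|<1/\lambda$ in all Lorentz frames. Boosts
saturate this bound too, but translations do not preserve it.
\end{abstract}

\section{Introduction}

A relativistic theory in which the Planck length is the same for all
observers \cite{dsr} needs deformed laws of transformation between them. The
best-known example rests on the $\kappa$-Poincar\'e algebra \cite{lnrt} in the
bicrossproduct basis \cite{maru}. Its finite boosts were found by Bruno,
Amelino-Camelia and Kowalski-Glikman \cite{bak}. They showed that for positive
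deformation length $\lambda$ every rapidity is allowed and momentum saturates
at $1/\lambda$, whereas for negative $\lambda$ the energy diverges at finite
rapidity.

In flat spacetime this result is by now well understood. The boosts are
isometries of a de Sitter momentum space \cite{kg}. Majid \cite{majid}
described them through a group factorization, and observed that momenta
outside the deformed future cone reach infinite negative energy at finite
rapidity. The same factorization gives the finite boosts of several particles
\cite{gm,bkw}.

Much less is known when spacetime is curved. In 1+1 dimensions, finite
translations were studied at first order in each of the two scales in
Ref.~\cite{bg}. In 3+1 dimensions, Ballesteros, Herranz, Musso and Naranjo
\cite{bhmn} constructed the Poisson version of the $\kappa$-(anti-)de Sitter
algebra, and its momentum spaces were described in Ref.~\cite{bggh}. In this
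algebra energy and momentum no longer transform among themselves, so that the
four differential equations of Ref.~\cite{bak} become ten coupled nonlinear
ones. To our knowledge these have not been integrated, and it has not been
established whether a maximum momentum survives.

In this paper we integrate them, for all ten generators and both signs of
$\Lambda$, and we determine what becomes of the maximum momentum. We work with
the Poisson algebra of Ref.~\cite{bhmn}. At $\Lambda=0$ this loses nothing of
Ref.~\cite{bak}, because the momenta commute.

Two ideas are taken from Poisson geometry. The first is that dressing
transformations can be turned into matrix conjugations \cite{sts,lw}. The
second is that, for noncompact groups of Hermitian type, they are globally
defined on an open set of ``admissible'' elements. This notion comes from the
work of Hilgert and Neeb \cite{hn}. For $SU(p,q)$, Foth \cite{foth} proved
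global existence on admissible elements, showed that they are closed under
multiplication, and characterized them by their action on a cone (see also
Ref.~\cite{fl}). Our existence statement for massive anti-de Sitter particles
is the analogue of these results. What we add is the explicit transformation
of the kinematical charges, a condition for existence that is also necessary,
the sharp momentum bounds and their saturation, and the de Sitter case.

A further reason to study the problem is that the most promising tests of
deformed kinematics involve particles which travel over cosmological distances
(see Ref.~\cite{bg} and references therein). It is therefore useful to know
which properties of the flat theory persist when $\Lambda\neq0$.

\section{Finite transformations with a cosmological constant}
\label{sec:finite}

We write $E,\vec P,\vec K,\vec J$ for the energy, momentum, boost and rotation
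generators of Ref.~\cite{bhmn}, and we set
\[
\Lambda=-\eta^2,\qquad \chi=\lambda\eta .
\]
The parameters $z$ and $\omega$ of that paper are our $\lambda$ and $\eta^2$,
and the radius of curvature is $1/|\eta|$. We take $\eta>0$ at first. With
$W_a=P_a+i\eta K_a$, $W_\pm=W_1\pm iW_2$ and $J_+=J_1+iJ_2$, the generators
$E$ and $J_3$ are primitive, and the other coproducts of Ref.~\cite{bhmn} are
the real and imaginary parts of
\begin{equation}\label{cop}
\begin{aligned}
\Delta J_+&=J_+\otimes e^{\chi J_3}+1\otimes J_+ ,\\
\Delta W_-&=W_-\otimes e^{-\chi J_3}+e^{-\lambda E}\otimes W_- ,\\
\Delta W_3&=W_3\otimes1+\chi W_-\otimes J_+e^{-\chi J_3}
            +e^{-\lambda E}\otimes W_3 ,\\
\Delta W_+&=W_+\otimes e^{\chi J_3}-2\chi W_3\otimes J_+
  -\chi^2W_-\otimes J_+^2e^{-\chi J_3}+e^{-\lambda E}\otimes W_+ .
\end{aligned}
\end{equation}
This is a group law on the space $\mathbb R^{10}$ of values of the generators,
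whose points we call states. By Drinfeld's theorem \cite{dr}, a Poisson--Lie
structure on a connected group is determined by its linear part at the
identity. The brackets of Ref.~\cite{bhmn} are defined as the Poisson--Lie
structure whose linear part is the (anti-)de Sitter algebra,
\begin{equation}\label{lie}
\begin{gathered}
[K_a,E]=P_a,\qquad [K_a,P_b]=\delta_{ab}E,\qquad [E,P_a]=\eta^2K_a,\\
[K_a,K_b]=-\epsilon_{abc}J_c,\qquad [P_a,P_b]=-\eta^2\epsilon_{abc}J_c,\\
[J_a,E]=0,\qquad [J_a,Y_b]=\epsilon_{abc}Y_c\quad(Y=J,P,K).
\end{gathered}
\end{equation}
We shall not need their lengthy explicit form, except for one check.

As in Ref.~\cite{bak}, changes of observer are generated by the adjoint action
of the Hopf algebra. Its Poisson form, for a generator $Z$, is the vector field
\begin{equation}\label{adj}
V_Zf=\sum\{Z_{(1)},f\}\,S(Z_{(2)})=\pi(\theta_Z,df).
\end{equation}
Here $S$ is the antipode, $\pi$ is the Poisson tensor, and $\theta_Z$ is the
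right-invariant one-form equal to $dZ$ at the identity. At $\Lambda=0$ the form
$\theta_{K_a}$ differs from $dK_a$ only by terms in $dE$ and $d\vec P$. Hence
$V_{K_a}$ acts on functions of $E,\vec P$ as $\{K_a,\cdot\}$, and its flow
equations are those solved in Ref.~\cite{bak}.

To integrate (\ref{adj}) we represent states by matrices. Let
\begin{equation}\label{hdef}
h=e^{-\chi J_3/2}\mat{e^{\chi J_3}}{0}{\chi J_+}{1},\qquad
W=\vec W\cdot\sv=\mat{W_3}{W_-}{W_+}{-W_3}.
\end{equation}
Entry by entry, (\ref{cop}) says that two states compose according to
$h=h^{(1)}h^{(2)}$ and
$W=(h^{(2)})^{-1}W^{(1)}h^{(2)}+e^{-\lambda E^{(1)}}W^{(2)}$. This is the
multiplication law of the $4\times4$ matrices
\begin{equation}\label{bdef}
b=\mat{A}{XD}{0}{D},\qquad A=e^{-\lambda E/2}h,\quad D=e^{\lambda E/2}h,\quad
X=\lambda\,hWh^{-1}.
\end{equation}
Introduce also
\[
\Sigma=\mat{1}{0}{0}{-1},\qquad \Omega=\mat{0}{\sigma_2}{\sigma_2}{0}.
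\]
For a $2\times2$ matrix $M$, the matrix $\sigma_2M^T\sigma_2$ is the adjugate
of $M$. Since $\det h=1$ and $\tr X=0$, it follows that $b^T\Omega b=\Omega$.
The states therefore form a subgroup of $Sp(4,\mathbb C)$, whose Lie algebra we
call $\fb$.

The elements of $Sp(4,\mathbb C)$ with $g^\dagger\Sigma g=\Sigma$ form the
connected group $G\simeq Sp(4,\mathbb R)$, the double cover of the anti-de
Sitter group. Its Lie algebra $\fg$ has the basis
\begin{equation}\label{gens}
\hat E=\frac{i\eta}2\Sigma,\quad
\hat P_a=\frac{i\eta}2\mat{0}{\sigma_a}{-\sigma_a}{0},\quad
\hat K_a=-\frac12\mat{0}{\sigma_a}{\sigma_a}{0},\quad
\hat J_a=-\frac i2\mat{\sigma_a}{0}{0}{\sigma_a},
\end{equation}
which satisfies (\ref{lie}). The invariant form
$\langle u,v\rangle=-\chi^{-1}\,\mathrm{Im}\tr(uv)$ vanishes on $\fg$ and on
$\fb$. To first order in the generators $b=1+\beta$, with
\[
\beta=\mat{m-\lambda E/2}{\lambda W}{0}{m+\lambda E/2},\qquad
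m=\chi\mat{J_3/2}{0}{J_+}{-J_3/2},
\]
and taking traces gives $\langle\hat Z,\beta\rangle=Z$ for each of the ten
generators. Thus $(\mathfrak{sp}(4,\mathbb C),\fg,\fb)$ is a Manin triple. For
any Manin triple the formula
\begin{equation}\label{pi}
\pi(\theta_Z,\theta_{Z'})
=-\big\langle\pr_\fb(b^{-1}\hat Zb),\ \pr_\fg(b^{-1}\hat Z'b)\big\rangle,
\qquad \theta_Z=\langle\hat Z,db\,b^{-1}\rangle,
\end{equation}
where the projections refer to $\fg\oplus\fb$, defines a Poisson--Lie structure
\cite{sts,lw}. Its linear part is
$-\langle[\hat Z,\beta],\hat Z'\rangle=\langle[\hat Z,\hat Z'],\beta\rangle$,
which is (\ref{lie}). By uniqueness, (\ref{pi}) is the bracket of
Ref.~\cite{bhmn}.

From (\ref{adj}) and (\ref{pi}) we read off
\[
V_Zb=-b\,\pr_\fb(b^{-1}\hat Zb)=-\hat Zb+b\,\pr_\fg(b^{-1}\hat Zb).
\]
Every $u\in\fg$ satisfies $u\Sigma+\Sigma u^\dagger=0$, so the last term drops
out of the combination $\Gamma=b\Sigma b^\dagger\Sigma$. The equations of
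motion become linear:
\begin{equation}\label{lin}
V_Z\Gamma=-[\hat Z,\Gamma].
\end{equation}
Explicitly,
\begin{equation}\label{Gamma}
\Gamma=\mat{1}{X_+}{0}{1}\mat{F}{0}{0}{H}\mat{1}{0}{-X_-}{1}
=\mat{F-X_+HX_-}{X_+H}{-HX_-}{H},\qquad F=\frac{H}{\det H},
\end{equation}
with $H=DD^\dagger$, $F=AA^\dagger$, $X_+=X$ and $X_-=X^\dagger$. We define new
charges $\vec p,\vec k,\vec\jmath$ by
\begin{equation}\label{charges}
X_\pm=\lambda(\vec p\pm i\eta\vec k)\cdot\sv,\qquad
H=\exp\big[\lambda(E+\eta\,\vec\jmath\cdot\sv)\big].
\end{equation}
They tend to $\vec P,\vec K,\vec J$ as $\lambda\to0$, and to
$\vec P,\ \vec K+\lambda\vec J\times\vec P,\ \vec J$ as $\Lambda\to0$. In
particular $\vec p$ reduces to the momentum of Ref.~\cite{bak}. By (\ref{lin})
the new charges rotate as ordinary vectors, although the coproduct
(\ref{cop}) singles out the third axis.

We can now remove the restriction on $\eta$. Read $h^\dagger$ and $W^\dagger$ as
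the matrices built from $J_1-iJ_2$ and $\vec P-i\eta\vec K$, with no
conjugation of $\eta$ or of the generators. Both sides of (\ref{lin}) are then
entire functions of $\eta$ and of the generators, so (\ref{lin}) holds for all
their complex values. For $\Lambda>0$, where $\eta$ is imaginary, the brackets
and coproduct of Ref.~\cite{bhmn} have complex coefficients, and a reality
condition has to be chosen. We require $E,\vec p,\vec k,\vec\jmath$ to be real,
which is the usual condition when $\lambda\to0$ or $\Lambda\to0$. Then $H$ is a
nonzero element of the quaternions
$\mathbb H=\mathrm{span}_{\mathbb R}\{1,i\sigma_a\}$, the length of
$\vec\jmath$ is an angular variable, and a state is a triple
$(H,\vec p,\vec k)$.

The solution of (\ref{lin}) gives our first result. \emph{Let $g$ be any product
of matrices $\exp(-t\hat Z)$. The corresponding finite transformation is}
\begin{equation}\label{main}
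\Gamma'=g\Gamma g^{-1},\qquad H'=\Gamma'_{22},\qquad
X_+'=\Gamma'_{12}H'^{-1},\qquad X_-'=-H'^{-1}\Gamma'_{21}.
\end{equation}
\emph{For either sign of $\Lambda$, the flow exists and the charges stay real
exactly as long as $\det H'=e^{2\lambda E'}$ does not vanish.}

To complete the proof we must show that $\Gamma'$ represents a state whenever
$H'$ has remained invertible. Block elimination gives a factorization
(\ref{Gamma}) of $\Gamma'$, with some $F'$. The lower right block of
$\Gamma'^T\Omega\Gamma'=\Omega$ gives $\tr X_+'=0$, and that of
$\Gamma'\Omega\Gamma'^T=\Omega$ gives $\tr X_-'=0$. The middle factor is then
symplectic as well, which means $F'=H'/\det H'$.

For $\Lambda<0$ the matrix $\Gamma'\Sigma=g\,\Gamma\Sigma\,g^\dagger$ is
Hermitian. So $X_-'=X_+'^\dagger$, and $H'$ is Hermitian and, by continuity,
positive. The Cholesky factorization $H'=D'D'^\dagger$ then returns the original
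generators through (\ref{hdef}) and (\ref{bdef}). For $\Lambda>0$, the matrices
with diagonal blocks in $\mathbb H$ and off-diagonal blocks in $i\mathbb H$ form
a real algebra, which contains $\Gamma$ and the generators (\ref{gens}). Hence
$H'\in\mathbb H$, and the $X_\pm'$ are traceless elements of $i\mathbb H$, that
is, real combinations of Pauli matrices. In both cases $\lambda E'\to-\infty$ at
a zero of $\det H'$, so the flow ends there.

For a boost of rapidity $\xi$ along the unit vector $\vec n$, put
$N=\vec n\cdot\sv$, $c=\cosh(\xi/2)$ and $s=\sinh(\xi/2)$. Then
$g=\left(\begin{smallmatrix}c&sN\\ sN&c\end{smallmatrix}\right)$, and
(\ref{main}) reads
\begin{equation}\label{boost}
\begin{aligned}
H'&=(c+sNX_+)\,H\,(c+sX_-N)-s^2NFN,\\
X_+'H'&=(sN+cX_+)\,H\,(c+sX_-N)-cs\,FN,\\
H'X_-'&=(c+sNX_+)\,H\,(sN+cX_-)-cs\,NF .
\end{aligned}
\end{equation}
If $\vec p$, $\vec k$ and $\vec\jmath$ are parallel to $\vec n$, all these
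matrices commute and
\begin{equation}\label{collinear}
\begin{gathered}
E'=E+\frac1\lambda\ln\mathcal D,\qquad
\lambda p'=\frac{(c+s\lambda p)(s+c\lambda p)-cs\,Q}{\mathcal D},\qquad
k'=\frac k{\mathcal D},\qquad j'=j,\\
\mathcal D=(c+s\lambda p)^2-s^2Q,\qquad Q=e^{-2\lambda E}+\Lambda\lambda^2k^2 .
\end{gathered}
\end{equation}

Three checks can be made. First, at $\Lambda=0$ one has $H=e^{\lambda E}$ and
$X_\pm=\lambda\vec p\cdot\sv$, and (\ref{boost}) gives
\[
e^{\lambda(E'-E)}=1+\lambda\,\vec n\cdot\vec p\,\sinh\xi
+\tfrac12\big(1-e^{-2\lambda E}+\lambda^2\vec p^{\,2}\big)(\cosh\xi-1),
\]
which is the denominator found in Ref.~\cite{bak}. Second, the trace
\begin{equation}\label{cas}
\tr\Gamma=2\cosh(\lambda E)\tr(h^\dagger h)
-\lambda^2e^{\lambda E}\tr(WW^\dagger h^\dagger h)\equiv4+2\lambda^2\mathcal C
\end{equation}
is invariant. On inserting (\ref{hdef}), $\mathcal C$ agrees term by term with
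the deformed quadratic Casimir of Ref.~\cite{bhmn}. Third, on states where only
$E,P_3,K_3$ are nonzero, (\ref{adj}) gives
$V_{K_3}=\{K_3,\cdot\}+\lambda K_3\{E,\cdot\}$. The brackets listed in
Ref.~\cite{bhmn} then yield
$V_{K_3}P_3=(1-e^{-2\lambda E})/2\lambda-\lambda(P_3^2+\Lambda K_3^2)/2$, which
is $dp'/d\xi$ at $\xi=0$ in (\ref{collinear}).

\section{Range of the parameters and maximum momentum for $\Lambda<0$}
\label{sec:ads}

Put $L=\Gamma\Sigma=b\Sigma b^\dagger$ and
\begin{equation}\label{Pi}
\Pi=\Sigma-L=\mat{1-F+XHX^\dagger}{XH}{HX^\dagger}{H-1},
\end{equation}
so that $L'=gLg^\dagger$ and $\Pi'=g\Pi g^\dagger$. In this Section we prove that
\emph{for $\lambda>0$ the following properties of a state are equivalent:}
\begin{enumerate}
\item[(a)] \emph{every finite transformation exists, that is, $H'>0$ for all
$g\in G$;}
\item[(b)] \emph{the energy is bounded below on the states that can be reached
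from it;}
\item[(c)] \emph{$\Pi\geq0$.}
\end{enumerate}
\emph{For such a state every observer finds $E\geq\eta|\vec\jmath\,|$ and}
\begin{equation}\label{bound}
e^{-\lambda(E+\eta|\vec\jmath\,|)}\ \leq\ 1-\lambda\mathcal P\ \leq\
(4+2\lambda^2\mathcal C)\,e^{-\lambda(E+\eta|\vec\jmath\,|)},
\end{equation}
\emph{where}
\begin{equation}\label{norm}
\mathcal P^2=\vec p^{\,2}+\eta^2\vec k^{\,2}+2\eta\,|\vec p\times\vec k| .
\end{equation}
We then show that the resulting bound on momentum is optimal, and we treat
negative $\lambda$.

We start with an auxiliary property of $L$. Fix $t>0$. For
$v=(u,y)\in\mathbb C^2\oplus\mathbb C^2$ one has
$v^\dagger Lv=|A^\dagger u|^2-t|w|^2$, where
$w=D^\dagger(X^\dagger u+y)/\sqrt t$. With $u$ and $w$ as independent variables,
the inequality $L\leq t\Sigma$ becomes
\begin{equation}\label{contr}
t^{-1}|A^\dagger u|^2+\big|\sqrt t\,(D^\dagger)^{-1}w-X^\dagger u\big|^2
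\leq|u|^2+|w|^2\qquad\text{for all }u,w .
\end{equation}
This change of variables is the Potapov--Ginzburg transform of operator theory.
In terms of the operator norm, (\ref{contr}) says
\[
\|S_t\|\leq1,\qquad S_t=\mat{A/\sqrt t}{-X}{0}{\sqrt t\,D^{-1}} .
\]
The adjugates of $A$, $D^{-1}$ and $X$ are $D^{-1}$, $A$ and $-X$. If we
transpose $S_t$, conjugate by $\diag(\sigma_2,\sigma_2)$, exchange the two
copies of $\mathbb C^2$ and conjugate by $\Sigma$, we therefore obtain
$S_{1/t}$. These operations preserve the norm, so $L\leq t\Sigma$ implies
$L\leq\Sigma/t$. Since $1$ is a convex combination of $t$ and $1/t$,
\begin{equation}\label{tto1}
L\leq t\Sigma\ \text{ for some }t>0\quad\Longrightarrow\quad L\leq\Sigma .
\end{equation}

The equivalence can now be proved. If (c) holds, then $H'-1=\Pi'_{22}\geq0$ for
every $g$. This gives (a), (b) and $E'\geq\eta|\vec\jmath^{\,\prime}|$. If (a)
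fails for some $g$, join $g$ to the identity by a succession of flows. At the
first zero of $\det H'$ on this path $E'\to-\infty$, so (b) fails.

It remains to derive (c) from (a). Any unit vector of $\mathbb C^2$ can be sent
to any other by a traceless unitary matrix $U$. Indeed, in an orthonormal basis
where the two vectors are $(1,0)$ and $(\alpha,\gamma)$, take
\[
U=\mat{\alpha}{\bar\gamma\alpha/\bar\alpha}{\gamma}{-\alpha},
\]
with $\alpha/\bar\alpha$ read as $1$ if $\alpha=0$. For traceless $U$ the
matrices
\begin{equation}\label{gU}
g(U)=\exp\mat{0}{U}{U^\dagger}{0}
\end{equation}
are Hermitian elements of $G$. When $U$ is also unitary and $r$ is real,
$g(rU)$ sends $(0,w)$ to $(Uw\sinh r,\ w\cosh r)$. Every $v$ with
$v^\dagger\Sigma v<0$ is therefore of the form $g^\dagger(0,w)$, and (a) gives
$v^\dagger Lv=-w^\dagger H'w<0$. By continuity, $v^\dagger\Sigma v\leq0$ implies
$v^\dagger Lv\leq0$.

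We now use the S-lemma \cite{slemma}. It states that if $q_1,q_2$ are real
quadratic forms, $q_1$ is positive somewhere, and $q_1\geq0$ implies
$q_2\geq0$, then $q_2\geq tq_1$ for some $t\geq0$. Applied to $-\Sigma$ and
$-L$ on $\mathbb R^8$, it gives $L\leq t\Sigma$. Here $t\neq0$, because $L$ has
signature $(2,2)$. By (\ref{tto1}), (c) follows.

Next we prove (\ref{bound}). From
$XX^\dagger=\lambda^2[\vec p^{\,2}+\eta^2\vec k^{\,2}
+2\eta(\vec p\times\vec k)\cdot\sv]$
we see that $x\equiv\|X\|=\lambda\mathcal P$. Let
$\mu=e^{\lambda(E+\eta|\vec\jmath\,|)}\geq1$ be the larger eigenvalue of $H$.
The smaller eigenvalue of $F=AA^\dagger$ is then $1/\mu$. If $x=0$ the left
inequality in (\ref{bound}) is trivial. Otherwise choose a unit vector $u$ with
$|X^\dagger u|=x$, and put $w=-D^\dagger X^\dagger u/(\mu x)$, so that
$|w|^2\leq1/\mu$. Then (\ref{contr}) with $t=1$ gives
\[
\frac1\mu+\Big(x+\frac1\mu\Big)^2\leq1+\frac1\mu ,
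\]
that is, $x\leq1-1/\mu$. The right inequality follows from
\[
4+2\lambda^2\mathcal C=\tr F+\tr\big[H(1-X^\dagger X)\big]
\geq\mu(1-x^2)\geq\mu(1-x).
\]

The left inequality is attained for every $E$ and $\vec\jmath$ with
$E\geq\eta|\vec\jmath\,|$. To see this, rotate to $H=\diag(\mu,\mu')$ with
$\mu\geq\mu'\geq1$, and let the only nonzero entry of $X$ be $X_{21}=1-1/\mu$.
Then $S_1$ is the direct sum of two entries $\mu'^{-1/2}\leq1$ and the block
\[
\mat{\mu^{-1/2}}{\mu^{-1}-1}{0}{\mu^{-1/2}},
\]
whose singular values are $1$ and $1/\mu$. So (c) holds.

Eq.~(\ref{bound}) shows that the maximum momentum $1/\lambda$ survives for every
$\Lambda<0$, under translations as well as boosts. It is accompanied by a
maximum boost charge, $|\vec k|<1/(\lambda\eta)$, the ratio of the curvature
radius to the deformation length. Since $\mathcal C$ is invariant and
$e^{\lambda E}\leq\mu\leq e^{2\lambda E}$, along any sequence of observers
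$\mathcal P\to1/\lambda$ if and only if $E\to\infty$. For
$\vec k=\vec\jmath=0$, condition (c) is $\lambda|\vec p|\leq1-e^{-\lambda E}$,
the deformed future cone of Refs.~\cite{bak,majid}.

More can be said about the states with $\Pi>0$, which we call massive. Under a
boost,
\[
H'=1+(sN,c)\,\Pi\,(sN,c)^\dagger,\qquad X'H'=(c,sN)\,\Pi\,(sN,c)^\dagger .
\]
As $\xi\to+\infty$ we obtain $H'/c^2\to H_\infty=(N,1)\Pi(N,1)^\dagger>0$ and
$X'H'/c^2\to NH_\infty$. Hence $X'\to N$, or
\begin{equation}\label{sat}
\vec p^{\,\prime}\to\frac{\vec n}{\lambda},\qquad \vec k^{\,\prime}\to0,\qquad
E'=\frac\xi\lambda+O(1),
\end{equation}
while $\vec\jmath^{\,\prime}$ has a finite limit. The limiting momentum receives
no correction from $\Lambda$.

Every massive state has a rest frame. Indeed, $\tr H'-2=\tr\Pi'_{22}$ dominates
a positive multiple of the squared norm of the lower blocks of $g$, and these
control the upper blocks through $g^\dagger\Sigma g=\Sigma$. So $\tr H'$ attains
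a minimum on $G$. In the minimizing frame its variation under (\ref{gU}),
namely $2\,\mathrm{Re}\tr(U^\dagger XH)$, vanishes for all traceless $U$. Then
$X$ is a multiple of $H^{-1}$, and being traceless it is zero. After a rotation
$H=\diag(\mu_1,\mu_2)$, with $\mu_i>1$.

Apply to this state the transformation (\ref{gU}) with
$U=\left(\begin{smallmatrix}0&r_2\\ r_1&0\end{smallmatrix}\right)$ and real
$r_i$. Eq.~(\ref{main}) gives $H'=\diag(H_1,H_2)$ and
$X'=\left(\begin{smallmatrix}0&x_2\\ x_1&0\end{smallmatrix}\right)$, where
\begin{equation}\label{fill}
H_i=\mu_i\cosh^2r_i-\mu_i^{-1}\sinh^2r_i,\qquad
x_i=\frac{(\mu_i-\mu_i^{-1})\sinh r_i\cosh r_i}{H_i}.
\end{equation}
The $x_i$ take all values in $(-1,1)$ independently. Any traceless $X$ can be
brought to this off-diagonal real form: a time translation, which multiplies $X$
by a phase, makes $\vec p$ and $\vec k$ orthogonal, and a rotation aligns them
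with the first two axes. Hence \emph{the values of $(\vec p,\vec k)$ that
different observers assign to one massive state fill the whole domain
$\mathcal P<1/\lambda$}. This domain is the Lie ball of $\mathbb C^3$, and it
replaces the ball $|\vec p|<1/\lambda$ of Ref.~\cite{bak}.

Eq.~(\ref{fill}) also explains why the bound is not visible in the basis of
Ref.~\cite{bhmn}. For $r_2=0$, (\ref{bdef}) gives
$2\lambda P_1=x_1\sqrt{H_1/H_2}$, which diverges as $r_1\to\infty$. Thus
$\vec P$ is unbounded on every massive orbit, although it has the same flat
limit as $\vec p$. As in flat spacetime, a maximum momentum refers to a choice
of basis. Property (a) does not.

The results extend to several particles. If $b_1$ and $b_2$ satisfy (c), then
$b_1b_2\Sigma b_2^\dagger b_1^\dagger\leq b_1\Sigma b_1^\dagger\leq\Sigma$, so
total charges obey (\ref{bound}) too. For states $b_1,\dots,b_n$ satisfying (c),
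set $g_0=g$, obtain $b_i'$ from $b_i$ by (\ref{main}) with $g_{i-1}$, and define
$g_i=b_i'^{-1}g_{i-1}b_i$. This matrix is symplectic and preserves $\Sigma$, so
it lies in $G$ and the recursion never stops. Since
$b_1'\cdots b_n'=g\,b_1\cdots b_n\,g_n^{-1}$, the total charges transform by
(\ref{main}) with $g$. This is the curved version of the back-reaction of
Refs.~\cite{majid,gm,bkw}.

Finally, let $\lambda<0$. The proof that (a) and (c) are equivalent did not use
the sign of $\lambda$, and (c) implies $\lambda E\geq0$. Hence \emph{every state
of positive energy reaches $E'=+\infty$ at finite values of the parameters}. The
range of rapidity can be given explicitly for a particle at rest, with energy
$M$ and spin $\vec\jmath$ at an angle $\vartheta$ to $\vec n$. In this case
(\ref{boost}) gives
\[
\det H'=c^4e^{2\lambda M}\big(1-2\zeta\cosh2\psi+\zeta^2\big),\qquad
\zeta=e^{-2\lambda M}\tanh^2\frac\xi2,
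\]
where $\sinh\psi=\sinh(|\lambda|\eta|\vec\jmath\,|)\sin\vartheta$. The smaller
root is $\zeta=e^{-2\psi}$. For either sign of $\lambda$, the boost therefore
exists exactly when
\begin{equation}\label{range}
\tanh\frac{|\xi|}2<e^{\lambda M-\psi}.
\end{equation}
At $\Lambda=0$ one has $\psi=0$, and (\ref{range}) reproduces the two behaviours
found in Ref.~\cite{bak}. For $\lambda<0$, curvature shortens the range whenever
the spin has a component transverse to the boost.

\section{Range of the parameters and maximum momentum for $\Lambda>0$}
\label{sec:ds}

Let $\eta=i\nu$ with $\nu=\sqrt\Lambda$. Then $X_+=\vec x\cdot\sv$ and
$X_-=\vec y\cdot\sv$, where
\[
\vec x=\lambda(\vec p-\nu\vec k),\qquad \vec y=\lambda(\vec p+\nu\vec k).
\]
Put $\rho=e^{-2\lambda E}$, and define the rotation $R$ by
$H(\vec u\cdot\sv)H^{-1}=(R\vec u)\cdot\sv$. In this Section we prove that
\emph{all Lorentz transformations of a state exist and give
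$|\vec x^{\,\prime}|<1$ and $|\vec y^{\,\prime}|<1$ if and only if}
\begin{equation}\label{dscone}
\big|(1-\vec y^{\,2})\,\vec x+\rho R\vec y\,\big|\ \leq\ 1-\vec y^{\,2}-\rho .
\end{equation}
We then show that boosts saturate this bound and that translations violate it.
For $\lambda\to0^+$, (\ref{dscone}) becomes $|\vec p|\leq E$. For $\Lambda\to0$
and $\lambda>0$ it becomes $\lambda|\vec p|\leq1-e^{-\lambda E}$.

The symplectic matrices in the real algebra used in Section~\ref{sec:finite}
form the double cover of the de Sitter group. They act on $U=\vec u\cdot\sv$ by
$U\mapsto(g_{11}U+g_{12})(g_{21}U+g_{22})^{-1}$, and this gives all the
orientation-preserving M\"obius transformations of $\mathbb R^3\cup\{\infty\}$
\cite{ahlfors}. The Lorentz subgroup preserves the open unit ball $\mathcal B$.
It acts transitively there, since a boost sends $0$ to $\vec n\tanh(\xi/2)$.

The state $\Gamma$ is itself such a matrix. By the factorization (\ref{Gamma}),
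it acts as
\begin{equation}\label{f}
f(\vec u)=\vec x+\rho R\,(\vec u^{\,*}-\vec y)^*,\qquad
\vec u^{\,*}\equiv\vec u/\vec u^{\,2},
\end{equation}
so that $\vec x=f(0)$ and $\vec y^{\,*}=f^{-1}(\infty)$. The transformation
(\ref{main}) replaces $f$ by $f'=g\circ f\circ g^{-1}$, and $H'=0$ exactly when
$f'(0)=\infty$.

As $g$ runs over the Lorentz group, $g^{-1}(0)$ runs over $\mathcal B$. So all
Lorentz transformations exist and give $|\vec x^{\,\prime}|<1$ if and only if
$f(\mathcal B)\subset\mathcal B$. If $|\vec y|\geq1$, the pole of $f$ lies in the
closure of $\mathcal B$ and $f(\mathcal B)$ is unbounded; in this case
(\ref{dscone}) fails too. If $|\vec y|<1$, the map
$\vec u\mapsto(\vec u^{\,*}-\vec y)^*$ takes $\mathcal B$ to the ball with centre
$\vec y/(1-\vec y^{\,2})$ and radius $1/(1-\vec y^{\,2})$. Hence $f(\mathcal B)$
is the ball with
\[
\text{centre }\ \vec x+\frac{\rho R\vec y}{1-\vec y^{\,2}},\qquad
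\text{radius }\ \frac{\rho}{1-\vec y^{\,2}},
\]
and it lies in $\mathcal B$ exactly when (\ref{dscone}) holds. This also shows
that (\ref{dscone}) is Lorentz invariant. It therefore gives
$\vec y^{\,\prime2}\leq1-\rho'<1$ in every Lorentz frame, which completes the
proof. The two bounds together read
\begin{equation}\label{dsbound}
\vec p^{\,2}+\Lambda\vec k^{\,2}+2\sqrt\Lambda\,|\vec p\cdot\vec k|
<\frac1{\lambda^2}.
\end{equation}
The scalar product has taken the place of the vector product in (\ref{norm}).
Since (\ref{dscone}) requires $\rho\leq1$, states of positive energy can satisfy
it only for $\lambda>0$.

For $\xi>0$ a boost is a hyperbolic M\"obius transformation with attracting
fixed point $\vec n$ and repelling fixed point $-\vec n$. As $\xi\to+\infty$,
both $g^{-1}(0)$ and $g^{-1}(\infty)$ tend to $-\vec n$, and $g$ converges to the
constant $\vec n$ locally uniformly away from $-\vec n$. Provided that
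$f(-\vec n)\neq-\vec n$, it follows that $f'(0)$ and $f'^{-1}(\infty)$ both tend
to $\vec n$. If (\ref{dscone}) is strict, $f$ maps the closed ball into
$\mathcal B$, and the proviso holds for every $\vec n$. Using also
$\rho'\leq1-\vec y^{\,\prime2}$, we find for such states
\[
\vec p^{\,\prime}\to\frac{\vec n}\lambda,\qquad \vec k^{\,\prime}\to0,\qquad
\lambda E'\to+\infty .
\]
Boosts thus saturate at the same momentum for all three signs of $\Lambda$.

Translations behave differently. The time translation $g=\exp(-t\hat E)$ gives
$\vec x^{\,\prime}=e^{\nu t}\vec x$ and $\vec y^{\,\prime}=e^{-\nu t}\vec y$, so
$\vec p^{\,\prime}$ is unbounded unless $\vec p=\vec k=0$. Moreover, if
$\Gamma\neq\pm1$ there is a point $\vec u$ with $f(\vec u)\neq\vec u$. Some
M\"obius transformation sends $\vec u$ to $0$ and $f(\vec u)$ to $\infty$, and
for it $H'=0$. Hence \emph{for $\Lambda>0$ only the two invariant states
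$\Gamma=\pm1$ admit every finite transformation}. This is the deformed
counterpart of the absence of a globally positive energy in de Sitter spacetime.

\section{Conclusions}

Eqs.~(\ref{main}) and (\ref{boost}) extend the finite boosts of Ref.~\cite{bak}
to the whole isometry group and to any value of the cosmological constant. For
$\lambda>0$, boosts of massive states saturate at $|\vec p|=1/\lambda$ for
$\Lambda<0$, and the same is true for $\Lambda>0$ inside the cone
(\ref{dscone}). The sign of $\Lambda$ decides for which observers the bound
holds. In anti-de Sitter spacetime it holds for all of them, and it combines
with a bound on the boost charge into the Lie ball $\mathcal P<1/\lambda$. In de
Sitter spacetime it holds among observers who share an origin. The preference
for positive $\lambda$ expressed in Ref.~\cite{bak} is supported in both cases.

Two questions remain open. For $\Lambda>0$ our results concern a single
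particle: the transformations preserve our reality condition, but we have not
constructed a real composition law compatible with it. Also, for $\Lambda\neq0$
we have worked with the Poisson algebra. It is natural to expect that the left
inequality in (\ref{bound}) has an operator version in the positive-energy
representations of the quantum anti-de Sitter algebra, but we have not proved
this.

\end{document}
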